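\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,amsthm,enumerate,framed}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{ppn}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{alg}{Algorithm}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\textup{op}}
\newcommand{\Ind}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\syn}{syn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Var}{Var}

\title{Spectral interpolation of polynomials from noisy random samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

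\begin{document}

\begin{abstract}
In noisy polynomial interpolation, one must recover a polynomial of degree $r$ on $\F_q^m$ from corrupted values at random points. Equivalently, one must decode a randomly punctured Reed--Muller code. Let $n=q^m$. For fixed $q$, $r$ and noise level, exhaustive search succeeds with $O(m^r)$ samples. The classical efficient methods are far more demanding: repeated differentiation uses about $n^{1-2^{1-r}}$ samples, and voting along lines about $n^{1-1/(r+1)}$.

We give matching upper and lower bounds whenever $q\ge r+2$. First, a spectral algorithm recovers the polynomial exactly from $O(n^{1-1/r}(\log n)^{1/r})$ samples, in time polynomial in the sample size. This improves the exponent for every $r\ge3$. Second, with $n^{1-1/r-\delta}$ samples, the value at a given point is with high probability independent of every set of $\delta m$ labels. Hence the exponent $1-1/r$ is optimal among estimators of degree $o(\log n)$ in the labels. Both bounds extend to vanishing signal levels, and the lower bound holds over every finite field. We also determine the corresponding exponent for detecting the polynomial. It equals $1-2/(r+2)$, so detection and recovery separate exactly when $r\ge3$.
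\end{abstract}

\maketitle

\section{Introduction}

Recovering a low-degree polynomial from unreliable evaluations is a basic task in several areas. In coding theory it is the decoding problem for Reed--Muller codes. In complexity theory it underlies the self-correction of programs. In learning theory and cryptography, the case of degree one with random evaluation points is the problem of learning parity with noise.

We consider the setting where only a small random part of the evaluation table is seen, and even that part is noisy. Let $P$ be an unknown polynomial of degree at most $r\ge2$ on $\F_q^m$, and put $n=q^m$. Each point is revealed with probability $p$. A revealed point carries the correct value with probability $\eps$, and a uniformly random value otherwise. The results depend on these parameters through the \emph{signal strength}
\begin{equation}\label{e:lambda}
\lambda=p\eps^2 .
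\end{equation}
For constant $\eps$, the sample size is of order $\lambda n$. For $p=1$, we are decoding the full Reed--Muller code on a very noisy $q$-ary symmetric channel. We ask how small $\lambda$ can be if $P$ is to be found in time polynomial in $n$. In this introduction $q$ and $r$ are fixed and $m\to\infty$.

\subsection{Related work}

The gap between efficient and optimal decoding of Reed--Muller codes is a long-standing problem; see \cite{ASY} for a survey of the binary case. We recall the approaches that bear on our regime.

\subsubsection*{Exhaustive search and generic solvers}
Two distinct polynomials disagree on a constant fraction of $\F_q^m$. A union bound therefore shows that maximum likelihood finds $P$ once
\begin{equation}\label{e:ml}
\lambda\ge C m^r/n .
\end{equation}
This takes time $q^{\Theta(m^r)}$. One can also view the samples as noisy linear equations in the $\Theta(m^r)$ coefficients. The best generic solver for such systems is that of Blum, Kalai and Wasserman \cite{BKW} (see also \cite{KLM}), and it saves only a factor of order $\log m$ in the exponent. Algebraic decoders such as \cite{STV,SSV} need access to the whole table, and do not reach polynomially small $\eps$ over a fixed field.

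\subsubsection*{Differentiation}
A finite difference lowers the degree by one and squares the signal strength. After $r-1$ differences the polynomial is affine and can be found by a Fourier transform. Up to logarithms, this requires
\begin{equation}\label{e:diff}
\lambda\ge n^{-1/2^{r-1}} .
\end{equation}
For unpunctured binary codes, this is the threshold of the decoders of Sidel'nikov and Pershakov \cite{SP} and of Dumer \cite{Dumer}.

\subsubsection*{Voting along lines}
If $q\ge r+2$, the values of $P$ at $r+1$ points of a line determine its value at any other point of that line. This is the basis of self-correction \cite{BF,GLRSW}. About $n$ lines pass through a given point, and each supplies a vote with signal strength $\lambda^{r+1}$. Up to logarithms, a vote thus succeeds when
\begin{equation}\label{e:vote}
\lambda\ge n^{-1/(r+1)} .
\end{equation}
Conditions \eqref{e:diff} and \eqref{e:vote} are the best previous guarantees that we know of.

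\subsubsection*{Low-degree lower bounds}
Unconditional lower bounds against all efficient algorithms are out of reach. A standard substitute is to rule out estimators that are low-degree polynomials in the data. This was developed for testing in \cite{Hopkins,KWB} and for estimation in \cite{SchW,SoW}. We know of no earlier such bound that matches an algorithm for the present problem when $r\ge3$.

\subsection{Main contributions}
We determine the threshold for all $r\ge2$ and $q\ge r+2$.

\subsubsection*{A spectral estimator}
We recover $P$ exactly as soon as
\begin{equation}\label{e:ours}
\lambda\ge C\Big(\frac{\log n}{n}\Big)^{1/r}.
\end{equation}
For $r\ge3$ this improves on both \eqref{e:diff} and \eqref{e:vote} by a power of $n$. For cubics with constant noise, the sample size drops from about $n^{3/4}$ to about $n^{2/3}$.

The idea is to use lines with only $r$ observed points. Such a line says nothing about the value of $P$ at any further point, but it does relate the values at any two further points. These relations form a sparse random matrix whose mean has rank one. Its singular space can be estimated in a regime where almost no point receives a vote.

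\subsubsection*{A matching lower bound}
If $\lambda\le n^{-1/r-\delta}$, then no estimator of degree $\delta m$ in the labels predicts the value of $P$ at a given point better than trivially. The estimator may depend on the revealed positions in an arbitrary way. Conversely, if $\lambda\ge n^{-1/r+\delta}$, then bounded degree suffices. The lower bound rests on a geometric fact: $w$ points that carry a minimal linear relation for polynomials of degree $r$ span an affine space of dimension at most $(w-2)/r$. Chains of lines attain this bound, and they are what the spectral method uses.

\subsubsection*{Detection}
Distinguishing the data from pure noise has threshold $\lambda=n^{-2/(r+2)}$, again with a matching low-degree bound. For $r\ge3$, the thresholds for exhaustive search, detection and recovery are thus polynomially separated.

\subsection{Organization of the paper}
Section~\ref{s:prelim} fixes the model and the notion of degree of an estimator. Section~\ref{s:alg} gives the algorithm and its guarantee, Section~\ref{s:lb} the lower bound, and Section~\ref{s:det} the results on detection. Section~\ref{s:geom} states the geometric estimates behind both lower bounds. All proofs are in the appendices.

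\section{Preliminaries}\label{s:prelim}

\subsection{Notation and terminology}
Write $\F=\F_q$ and $n=q^m$, and assume throughout that $r\ge2$. Let $\cP_j$ be the space of functions $\F^m\to\F$ given by polynomials of total degree at most $j$. A \emph{character} is a homomorphism from $(\F,+)$ to the complex unit circle. We fix a nontrivial character $\psi$. Every nontrivial character is then $\psi(\theta\,\cdot)$ for some $\theta\ne0$. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_\op$ for the operator norm, and $M^*$ for the conjugate transpose.

For $x\in\F^m$, let $e_x$ be the linear functional $R\mapsto R(x)$ on $\cP_r$. For $\alpha:\F^m\to\F$, let $|\alpha|$ be the size of its support, and define its \emph{syndrome} by
\[
\syn(\alpha)=\sum_x\alpha_xe_x .
\]

\begin{ass}\label{a:model}
Let $P\in\cP_r$ and $p,\eps\in(0,1]$. We observe a set $S\subseteq\F^m$ and labels $(Y_x)_{x\in S}$, generated as follows.
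\begin{enumerate}[(S1)]
\item Each point belongs to $S$ with probability $p$.
\item $Y_x=P(x)$ if $\omega_x=1$ and $Y_x=Z_x$ if $\omega_x=0$, where $\omega_x$ is Bernoulli with mean $\eps$ and $Z_x$ is uniform in $\F$.
\end{enumerate}
All these choices are independent of each other and of $P$.
\end{ass}

\begin{rmk}
Suppose instead that we receive $N\le n$ independent uniform points with noisy labels. Keep a Poisson$(N/2)$ number of them, and retain the first label seen at each point. Outside an event of probability $e^{-\Omega(N)}$, this simulates Assumption~\ref{a:model} with $p=1-e^{-N/(2n)}\ge N/(4n)$.
\end{rmk}

\subsection{Degree of an estimator}

\begin{dfn}
A complex-valued function $f$ of the data has \emph{degree at most $D$} if, for each fixed $S$, it is a sum of functions that each depend on at most $D$ labels. Equivalently,
\begin{equation}\label{e:fourier}
f=\sum_{\supp\alpha\subseteq S,\ |\alpha|\le D}\hat f_S(\alpha)\,\psi(\alpha\cdot Y),
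\end{equation}
where $\alpha\cdot Y=\sum_x\alpha_xY_x$ and the coefficients $\hat f_S(\alpha)$ are arbitrary.
\end{dfn}

The dependence on $S$ is unrestricted. In particular, an estimator may search the revealed points for short linear relations at no cost.

\section{Interpolation via singular vectors}\label{s:alg}

In this section $q\ge r+2$, and $P\in\cP_r$ is arbitrary. Proofs are in Appendix~\ref{x:alg}.

\subsection{Interpolation algorithm}
Fix distinct $t_0,\dots,t_{r+1}\in\F$ with $t_0=0$ and $t_{r+1}=1$. The divided difference of order $r+1$ gives nonzero constants $c_0,\dots,c_{r+1}$, which we scale so that $c_0=1$, such that
\begin{equation}\label{e:line}
\sum_{s=0}^{r+1}c_s\,P(z+t_sh)=0\qquad\text{for all }z,h\in\F^m .
\end{equation}
Write $\F^m=G\times\F$, where $G=\F^{m-1}$ has size $d=n/q$. For $x,y\in G$ put
\[
z_s=z_s(x,y)=(1-t_s)x+t_sy .
\]
For each $a\in\F$, the points $(z_s,a+t_s)$ lie on the line through $(x,a)$ and $(y,a+1)$.

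Given $a\in\F$ and a nontrivial character $\chi$, define for $0\le s\le r+1$ and $z\in G$
\begin{equation}\label{e:xi}
\xi_s(z)=\frac{\Ind{(z,a+t_s)\in S}}{p\eps}\;\chi\big(-c_sY_{(z,a+t_s)}\big).
\end{equation}

\begin{framed}
\begin{alg}\label{alg}
\textbf{Spectral interpolation.} Input: $S$ and $(Y_x)_{x\in S}$.
\begin{enumerate}[1.]
\item \emph{Line matrices.} For each $a\in\F$ and each nontrivial $\chi$, form the $d\times d$ matrix $M$ and the vector $b$ with entries
\[
M_{xy}=\prod_{s=1}^r\xi_s\big(z_s(x,y)\big),\qquad b_x=\overline{\xi_0(x)} .
\]
\item \emph{Projection.} Let $Q$ be the orthogonal projection onto a top left singular vector of $M$, and set $f_{a,\chi}=Qb$.
\item \emph{Rounding.} Let $\widetilde P(x,a)$ be an element $\zeta\in\F$ that minimizes $\sum_{\chi\ne1}|f_{a,\chi}(x)-\chi(\zeta)|^2$.
\item \emph{Self-correction.} For each $z\in\F^m$, output the most frequent value of $-\sum_{s=1}^{r+1}c_s\widetilde P(z+t_sh)$ over $h\in\F^m$.
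\end{enumerate}
\end{alg}
\end{framed}

The factor $1/(p\eps)$ affects neither $Q$ nor the minimizer in step~3, so $p$ and $\eps$ need not be known.

Three ingredients come from earlier work. Turning noisy parity constraints into a noisy rank-one matrix is familiar from planted constraint satisfaction \cite{FPV}. Projecting an independent rescaled sample onto an estimated singular space is the denoising step used for tensor completion in \cite{MS}; here it also fixes the phase of the singular vector. Step~4 is the self-corrector of \cite{BF,GLRSW}.

\subsection{Recovery guarantee}

\begin{thm}\label{t:alg}
Let $q\ge r+2$, and let the data follow Assumption~\ref{a:model} for some $P\in\cP_r$. If
\begin{equation}\label{e:cond}
\lambda^r n\ge1200\,q\,r^3\log n ,
\end{equation}
then Algorithm~\ref{alg} outputs $P$ with probability at least $1-14r\sqrt{q/n}$.
\end{thm}

The constants are explicit, so $q$ and $r$ may grow with $n$. Even with dense linear algebra, the algorithm uses $O(n^3)$ arithmetic operations. Condition \eqref{e:cond} forces the expected sample size $pn$ to be at least $\sqrt n$, so the running time is also polynomial in the sample size.

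Replacing the singular vector by a bounded number of power iterations costs only a small power of $n$ in $\lambda$.

\begin{ppn}\label{p:bdd}
Fix $q\ge r+2$ and $\delta>0$, and suppose $\lambda\ge n^{-1/r+\delta}$. Let $P$ be uniform in $\cP_r$. For any $x_0\in\F^m$ and any nontrivial $\chi$, there is an estimator $f$ of degree at most $2r\lceil1/\delta\rceil+1$ such that $\E|f-\chi(P(x_0))|^2\to0$ as $m\to\infty$.
\end{ppn}

\section{Lower bound for estimation}\label{s:lb}

Now let $q$ be any prime power, and let $P$ be uniform in $\cP_r$. The estimator $f=0$ predicts $\chi(P(x_0))$ with mean squared error $1$. Using the label of $x_0$ when it is revealed lowers this to $1-\lambda$. Below the threshold, low-degree estimators do essentially no better. The proof is in Appendix~\ref{x:lb}.

\begin{thm}\label{t:lb}
Let $P$ be uniform in $\cP_r$, and let the data follow Assumption~\ref{a:model}. Fix $x_0\in\F^m$, a nontrivial character $\chi$, and an integer $D\ge1$.
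\begin{enumerate}[(a)]
\item Suppose $2p\,(nq^D)^{1/r}\le1$. With probability at least $1-2p$, the set $S$ has the following property: for every $A\subseteq S$ with $|A|\le D$, the value $P(x_0)$ is independent of $(P(x))_{x\in A}$.
\item Suppose $8qD^2\lambda\,(nq^D)^{1/r}\le1$. Then every estimator $f$ of degree at most $D$ satisfies
\[
\E\big|f-\chi(P(x_0))\big|^2\ge1-48q\lambda .
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{c:exact}
Fix $q\ge r+2$ and $\delta>0$. If $\lambda\ge n^{-1/r+\delta}$, then some estimator of bounded degree has mean squared error $o(1)$. If $\lambda\le n^{-1/r-\delta}$, then every estimator of degree at most $\delta m$ has mean squared error $1-o(1)$ or more.
\end{cor}

\begin{proof}
The first claim is Proposition~\ref{p:bdd}. For the second, $D\le\delta m$ gives $q^{D/r}\le n^{\delta/2}$, so Theorem~\ref{t:lb}(b) applies for large $m$.
\end{proof}

Theorem~\ref{t:lb} concerns a class of estimators, and does not prove that every polynomial-time algorithm fails. For instance, it applies to noiseless data, where Gaussian elimination succeeds by combining $\Theta(m^r)$ labels. See \cite{JV} for other limits of low-degree predictions. Our bound also stops at degree of order $\log n$, short of the superlogarithmic range often used as evidence of hardness. Some such restriction is inherent in the problem: for $r=2$, the pigeonhole principle gives a linear relation on $O(m/c)$ points among any $n^c$ points.

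For $q\le r+1$ the lower bound still holds, but a line has too few points for Algorithm~\ref{alg}, and we do not determine the threshold. The exception is $r=2$, where Theorem~\ref{t:lb} matches \eqref{e:diff}. In particular, the exponent of \cite{SP,Dumer} for second-order binary codes is optimal in the sense above.

\section{Detection}\label{s:det}

Let $\P_1$ be the law of the data under Assumption~\ref{a:model} with $P$ uniform in $\cP_r$. Let $\P_0$ be the law under which $S$ is drawn in the same way and the labels are independent and uniform. When $q\ge r+2$, fix any $a$ and $\chi$ in \eqref{e:xi} and set
\begin{equation}\label{e:T}
T=\sum_{x,y\in G}\ \prod_{s=0}^{r+1}\xi_s\big(z_s(x,y)\big).
\end{equation}
This statistic has degree $r+2$.

\begin{thm}\label{t:det}
\leavevmode
\begin{enumerate}[(a)]
\item Fix $q\ge r+2$, and suppose $\lambda\,n^{2/(r+2)}\to\infty$. The test that accepts $\P_1$ when $\operatorname{Re}T\ge d^2/2$ has error probability $o(1)$ under both laws.
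\item Let $q$ be any prime power, and suppose $\tau:=\lambda\,n^{2/(r+2)}q^{1+D/r}\le1/2$. Then every $f$ of degree at most $D$ satisfies
\[
|\E_1f-\E_0f|^2\le4\tau^{r+2}\,\Var_0(f).
\]
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{x:det}. For $r\ge3$ and $n^{-2/(r+2)+\delta}\le\lambda\le n^{-1/r-\delta}$, the polynomial is thus easy to detect, although no low-degree estimator predicts its values. For constant $\eps$ the reason is visible in the sample. Many lines contain $r+2$ revealed points, and these certify that a polynomial is present. But no short relation reaches a typical unrevealed point.

\section{Point sets carrying short relations}\label{s:geom}

Both lower bounds come from counting the point sets on which polynomials of degree $r$ satisfy a linear relation. The results of this section hold over every finite field and are proved in Appendix~\ref{x:geom}.

\subsection{Connected sets}

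\begin{dfn}
A nonempty set $W\subseteq\F^m$ \emph{splits} if it has a partition into nonempty sets $W_1,W_2$ with
\[
\spn\{e_x:x\in W_1\}\cap\spn\{e_x:x\in W_2\}=\{0\}.
\]
Otherwise $W$ is \emph{connected}.
\end{dfn}

The next statement is a symmetric form of the splitting theorem of Lovitz and Petrov \cite{LP}. We derive it from Kneser's theorem for products of codes.

\begin{ppn}\label{p:dim}
If $W$ is connected and its affine hull has dimension $k$, then
\[
\dim\spn\{e_x:x\in W\}\ge1+rk .
\]
\end{ppn}

\subsection{Counting estimates}

\begin{cor}\label{c:count}
Let $w\ge1$ and $x_0\in\F^m$.
\begin{enumerate}[(a)]
\item There are at most $(nq^w)^{(w-1)/r}$ sets $A$ of size $w$ such that $A\cup\{x_0\}$ is connected and $e_{x_0}\in\spn\{e_x:x\in A\}$.
\item There are at most $n\,(nq^w)^{(w-2)/r}$ connected sets $W$ of size $w$ for which $(e_x)_{x\in W}$ is linearly dependent. There are none if $w<r+2$.
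\end{enumerate}
\end{cor}

The two thresholds can be read off from these counts. In (a), each further point contributes a factor of about $n^{1/r}$ and costs a factor $\lambda$. In (b), the extra factor $n$ favors the smallest sets. These are $r+2$ collinear points, and there are about $n^2$ of them.

\begin{thebibliography}{GLRSW91}

\bibitem[ASY21]{ASY} E.~Abbe, A.~Shpilka, and M.~Ye. Reed--Muller codes: theory and algorithms. \emph{IEEE Trans. Inform. Theory} 67, 2021.

\bibitem[BF90]{BF} D.~Beaver and J.~Feigenbaum. Hiding instances in multioracle queries. In \emph{Proc. STACS}, 1990.

\bibitem[BKW03]{BKW} A.~Blum, A.~Kalai, and H.~Wasserman. Noise-tolerant learning, the parity problem, and the statistical query model. \emph{J. ACM} 50, 2003.

\bibitem[Dum04]{Dumer} I.~Dumer. Recursive decoding and its performance for low-rate Reed--Muller codes. \emph{IEEE Trans. Inform. Theory} 50, 2004.

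\bibitem[FPV15]{FPV} V.~Feldman, W.~Perkins, and S.~Vempala. Subsampled power iteration: a unified algorithm for block models and planted CSP's. In \emph{Proc. NIPS}, 2015.

\bibitem[GLRSW91]{GLRSW} P.~Gemmell, R.~Lipton, R.~Rubinfeld, M.~Sudan, and A.~Wigderson. Self-testing/correcting for polynomials and for approximate functions. In \emph{Proc. STOC}, 1991.

\bibitem[Hop18]{Hopkins} S.~Hopkins. \emph{Statistical inference and the sum of squares method}. PhD thesis, Cornell University, 2018.

\bibitem[JV26]{JV} H.~Jia and A.~Vijayaraghavan. Low-degree method fails to predict robust subspace recovery. arXiv:2603.02594, 2026.

\bibitem[KLM26]{KLM} P.~K. Kothari, A.~D. Lin, and P.~Manohar. Strongly refuting semirandom linear systems in subexponential time. arXiv:2609.30052, 2026.

\bibitem[KWB19]{KWB} D.~Kunisky, A.~S. Wein, and A.~S. Bandeira. Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. arXiv:1907.11636, 2019.

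\bibitem[LP23]{LP} B.~Lovitz and F.~Petrov. A generalization of Kruskal's theorem on tensor decomposition. \emph{Forum Math. Sigma} 11, 2023.

\bibitem[MS18]{MS} A.~Montanari and N.~Sun. Spectral algorithms for tensor completion. \emph{Comm. Pure Appl. Math.} 71, 2018.

\bibitem[MZ15]{MZ} D.~Mirandola and G.~Z\'emor. Critical pairs for the product Singleton bound. \emph{IEEE Trans. Inform. Theory} 61, 2015.

\bibitem[ScW22]{SchW} T.~Schramm and A.~S. Wein. Computational barriers to estimation from low-degree polynomials. \emph{Ann. Statist.} 50, 2022.

\bibitem[SoW25]{SoW} Y.~Sohn and A.~S. Wein. Sharp phase transitions in estimation with low-degree polynomials. In \emph{Proc. STOC}, 2025.

\bibitem[SP92]{SP} V.~M. Sidel'nikov and A.~S. Pershakov. Decoding of Reed--Muller codes with a large number of errors. \emph{Problems Inform. Transmission} 28, 1992.

\bibitem[SSV17]{SSV} R.~Saptharishi, A.~Shpilka, and B.~L. Volk. Efficiently decoding Reed--Muller codes from random errors. \emph{IEEE Trans. Inform. Theory} 63, 2017.

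\bibitem[STV01]{STV} M.~Sudan, L.~Trevisan, and S.~Vadhan. Pseudorandom generators without the XOR lemma. \emph{J. Comput. System Sci.} 62, 2001.

\bibitem[Tro12]{Tropp} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.

\end{thebibliography}

\appendix

\section{Standard inequalities}\label{x:std}

We use the Chernoff bound in the following form: a binomial variable with mean $\mu$ exceeds $2\mu$ with probability at most $e^{-\mu/3}$.

\begin{ppn}[matrix Bernstein {\cite[Theorem~1.6]{Tropp}}]\label{p:bern}
Let $X_i$ be finitely many independent, centered, complex $d\times d$ random matrices with $\|X_i\|_\op\le B$ almost surely. Suppose that $\sum_i\E X_iX_i^*$ and $\sum_i\E X_i^*X_i$ both have operator norm at most $\sigma^2$. Then for all $t\ge0$,
\[
\P\Big(\Big\|\sum_iX_i\Big\|_\op\ge t\Big)\le2d\exp\Big(-\frac{t^2/2}{\sigma^2+Bt/3}\Big).
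\]
\end{ppn}

Let $W$ be a finite set. For subspaces $U,V\subseteq\F^W$, let $UV$ be the span of the pointwise products $uv$ with $u\in U$ and $v\in V$. Let $\St(U)=\{g\in\F^W:gU\subseteq U\}$.

\begin{ppn}[Kneser's theorem for codes \cite{MZ}]\label{p:kneser}
For nonzero subspaces $U,V\subseteq\F^W$,
\[
\dim UV\ge\dim U+\dim V-\dim\St(UV).
\]
\end{ppn}

\section{Dimension and number of connected sets}\label{x:geom}

\begin{proof}[Proof of Proposition~\ref{p:dim}]
Let $C_j\subseteq\F^W$ be the space of restrictions of $\cP_j$ to $W$. Then $C_iC_j=C_{i+j}$ and $\dim C_1=k+1$. Moreover $\dim C_r=\dim\spn\{e_x:x\in W\}$.

We claim that $\St(C_r)$ consists of the constants. Suppose it contains a nonconstant function $g$. Let $W_1$ be a nonempty level set of $g$, and let $W_2=W\setminus W_1$. The set $\St(C_r)$ is an algebra containing the constants. The indicators of $W_1$ and $W_2$ are polynomials in $g$, so they belong to it. Hence $C_r$ is the direct sum of its restrictions to $W_1$ and $W_2$. The rank of $(e_x)_{x\in W}$ is then the sum of the ranks on $W_1$ and $W_2$. This means that $W$ splits, a contradiction.

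For $j\le r$ we have $C_r=C_jC_{r-j}$, so $\St(C_j)\subseteq\St(C_r)$ has dimension one. Proposition~\ref{p:kneser} now gives $\dim C_j\ge\dim C_{j-1}+k$ for $1\le j\le r$. Since $\dim C_0=1$, the result follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:count}]
(a) The functionals indexed by $A\cup\{x_0\}$ span a space of dimension at most $w$. By Proposition~\ref{p:dim}, the set $A$ lies in $x_0+\spn(h_1,\dots,h_k)$ for some vectors $h_i$, where $k=\lfloor(w-1)/r\rfloor$. There are $n^k$ choices for these vectors, and then at most $q^{kw}$ choices for $A$.

(b) Now the span has dimension at most $w-1$, so the affine hull of $W$ has dimension at most $\lfloor(w-2)/r\rfloor$. Choose a base point in $n$ ways and count as in (a). Finally, each $e_x$ is nonzero, so a dependent set has at least two points. Its affine hull has dimension at least one, which forces $w\ge r+2$.
\end{proof}

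\section{Interpolation via singular vectors}\label{x:alg}

In this appendix we prove Theorem~\ref{t:alg} and Proposition~\ref{p:bdd}. Until the last subsection, $P$ is fixed.

\subsection{Preliminary observations}
Fix $a$ and $\chi$. The $r+2$ hyperplanes $G\times\{a+t_s\}$ are disjoint, so all the variables $\xi_s(z)$ are independent. Since $\chi(-c_sZ_x)$ has mean zero,
\begin{equation}\label{e:moments}
\mu_s(z):=\E\,\xi_s(z)=\chi\big(-c_sP(z,a+t_s)\big),\qquad
\E|\xi_s(z)|^2=\frac1\lambda,\qquad
|\xi_s(z)|\le\frac1{p\eps}\le\frac1\lambda .
\end{equation}
The line identity \eqref{e:line} gives
\begin{equation}\label{e:prod}
\prod_{s=0}^{r+1}\mu_s\big(z_s(x,y)\big)=1 .
\end{equation}
Put $u_x=\overline{\mu_0(x)}=\chi(P(x,a))$ and $v_y=\mu_{r+1}(y)$. Then
\[
\E M=uv^*,\qquad\E b=u,\qquad\|u\|=\|v\|=\sqrt d ,
\]
and $b$ is independent of $M$.

For $s\ne s'$, the linear map $(x,y)\mapsto(z_s,z_{s'})$ is given by a $2\times2$ matrix with determinant $t_{s'}-t_s\ne0$. Therefore
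\begin{equation}\label{e:bij}
(x,y)\mapsto(z_s,z_{s'})\text{ is a bijection of }G^2 .
\end{equation}
This includes the cases $z_0=x$ and $z_{r+1}=y$.

\subsection{Concentration of the line matrix}
The matrix $M$ has $d^2$ entries but depends on only $rd$ independent variables. We handle this by averaging over one hyperplane at a time.

\begin{lem}\label{l:conc}
For $0<\gamma\le1$,
\[
\P\big(\|M-uv^*\|_\op>\gamma d\big)\le4rd\,\exp\Big(-\frac{\gamma^2d\lambda^r}{6r^2}\Big).
\]
\end{lem}

\begin{proof}
By telescoping, $M-\E M=\sum_{j=1}^rE_j$, where
\[
(E_j)_{xy}=\big(\xi_j(z_j)-\mu_j(z_j)\big)K_{xy},\qquad
K_{xy}=\prod_{1\le s<j}\mu_s(z_s)\prod_{j<s\le r}\xi_s(z_s).
\]
Fix $j$ and put $\ell=r-j$. Each entry of $K$ is zero or has modulus $(p\eps)^{-\ell}$. By \eqref{e:bij}, distinct entries in one row of $K$ depend on disjoint sets of variables, and the same holds for each column. So the number of nonzero entries in a row or column is binomial with mean $dp^\ell\ge d\lambda^r$. Outside an event of probability at most $2d\,e^{-d\lambda^r/3}$, all these numbers are at most $2dp^\ell$. In that case every row and column of $K$ has squared norm at most
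\[
2dp^\ell(p\eps)^{-2\ell}=2d\lambda^{-\ell}.
\]

Condition on $(\xi_s)_{s>j}$, and assume this bound holds. For $z\in G$, let $K^z$ be obtained from $K$ by keeping only the entries with $z_j(x,y)=z$. By \eqref{e:bij}, $K^z$ has at most one nonzero entry in each row and each column. We have
\[
E_j=\sum_{z\in G}\big(\xi_j(z)-\mu_j(z)\big)K^z ,
\]
which is a sum of independent centered matrices. Each has norm at most $2(p\eps)^{-\ell-1}\le2\lambda^{-r}$. The matrices $\sum_zK^z(K^z)^*$ and $\sum_z(K^z)^*K^z$ are diagonal, and their entries are the squared row and column norms of $K$. By \eqref{e:moments}, Proposition~\ref{p:bern} therefore applies with
\[
B=2\lambda^{-r},\qquad\sigma^2=2d\lambda^{-r}.
\]
For $t=\gamma d/r$ we have $\sigma^2+Bt/3\le\frac83d\lambda^{-r}$. Hence, conditionally,
\[
\P\big(\|E_j\|_\op\ge\gamma d/r\big)\le2d\exp\Big(-\frac{3\gamma^2d\lambda^r}{16r^2}\Big).
\]
Adding the two failure probabilities and summing over $j$ proves the lemma.
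\end{proof}

\subsection{Projection of the observed labels}

\begin{lem}\label{l:proj}
Let $\sigma_1\ge\sigma_2$ be the two largest singular values of $M$. If $\|M-uv^*\|_\op\le\gamma d$, then $|\sigma_1-d|\le\gamma d$, $\sigma_2\le\gamma d$, and
\[
\|Qb-u\|^2\le\|Q(b-u)\|^2+4\gamma^2d .
\]
Moreover, $\E\|Q(b-u)\|^2\le1/\lambda$.
\end{lem}

\begin{proof}
The bounds on $\sigma_1$ and $\sigma_2$ are Weyl's inequality. Since $\|(I-Q)M\|_\op=\sigma_2$,
\[
\sqrt d\,\|(I-Q)u\|=\|(I-Q)uv^*\|_\op\le2\gamma d .
\]
Now use the orthogonal decomposition $Qb-u=Q(b-u)-(I-Q)u$. For the last claim, the entries of $b-u$ are independent and centered, have variance at most $1/\lambda$, and are independent of $Q$. Thus $\E\|Q(b-u)\|^2\le\E\operatorname{tr}(Q)/\lambda=1/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:alg}]
Take $\gamma^2=1/(32(r+1))$, which is at least $1/(48r)$. Condition \eqref{e:cond} says that $d\lambda^r\ge1200r^3\log n$. Apply Lemma~\ref{l:conc} to each of the fewer than $q^2$ pairs $(a,\chi)$. The bound $\|M-uv^*\|_\op\le\gamma d$ holds for all of them, except with probability at most
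\[
4rq^2d\,\exp\Big(-\frac{d\lambda^r}{288r^3}\Big)\le4n^3\cdot n^{-4}=\frac4n .
\]

Let $\Xi$ be the sum of $\|Q(b-u)\|^2$ over all pairs $(a,\chi)$. Then $\E\,\Xi\le q^2/\lambda$. Since $d\lambda^r\ge1$, we have $d\lambda\ge\sqrt d$. Markov's inequality gives
\[
\P\Big(\frac{2\Xi}{q}\ge\frac{n}{4(r+1)}\Big)\le\frac{8(r+1)}{d\lambda}\le\frac{12r}{\sqrt d}.
\]
The two failure probabilities sum to at most $14r/\sqrt d$. Assume that neither failure occurs.

For distinct $\zeta,\zeta'\in\F$ we have $\sum_{\chi\ne1}|\chi(\zeta)-\chi(\zeta')|^2=2q$. Therefore $\widetilde P(x,a)\ne P(x,a)$ implies
\[
\sum_{\chi\ne1}\big|f_{a,\chi}(x)-\chi(P(x,a))\big|^2\ge\frac q2 .
\]
By Lemma~\ref{l:proj}, the number of points where $\widetilde P\ne P$ is at most
\[
\frac2q\big(\Xi+4\gamma^2dq^2\big)=\frac{2\Xi}q+8\gamma^2n<\frac{n}{2(r+1)} .
\]

Finally, fix $z\in\F^m$ and let $h$ be uniform. Each of the points $z+t_sh$ with $1\le s\le r+1$ is uniform. So $\widetilde P$ is correct at all of them with probability greater than $1/2$. By \eqref{e:line}, step~4 returns $P(z)$.
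\end{proof}

\subsection{Estimators of bounded degree}

\begin{proof}[Proof of Proposition~\ref{p:bdd}]
Write $x_0=(x,a)$. Set $L=\lceil1/\delta\rceil$ and
\[
g=\big(MM^*/d^2\big)^Lb .
\]
Each entry of $g$ is a sum of products of $2rL+1$ variables $\xi_s(z)$ or their conjugates, so it has degree at most $2rL+1$.

Put $\gamma=n^{-\delta/2}$. Then $\gamma^2d\lambda^r\ge n^\delta/q$. By Lemma~\ref{l:conc}, the event $\mathcal E=\{\|M-uv^*\|_\op\le\gamma d\}$ fails with probability smaller than any power of $1/n$. By \eqref{e:moments}, we always have $\|M\|_\op\le dn$ and $\|b\|\le\sqrt{dn}$. Hence $\|g\|\le n^{2L+1}$, and the complement of $\mathcal E$ contributes $o(1)$ to $\E\|g-u\|^2$.

On $\mathcal E$, Lemma~\ref{l:proj} gives $(\sigma_1/d)^{2L}=1+o(1)$ and
\[
\big\|g-(\sigma_1/d)^{2L}Qb\big\|\le\gamma^{2L}\|b\|\le\sqrt{d/n}.
\]
The same lemma gives $\E[\|Qb-u\|^2;\mathcal E]\le1/\lambda+4\gamma^2d=o(d)$. Therefore $\E\|g-u\|^2=o(d)$, uniformly in $P$.

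Now let $P$ be uniform. The joint law of $P$ and the data is invariant under translations of $G$, and the construction of $g$ commutes with these translations. So $\E|g_x-u_x|^2$ does not depend on $x$, and it is $o(1)$. Take $f=g_x$.
\end{proof}

\section{Lower bound for estimation}\label{x:lb}

In this appendix we prove Theorem~\ref{t:lb}. Since $P$ is uniform, every linear functional $\phi$ on $\cP_r$ satisfies
\begin{equation}\label{e:orth}
\E\,\psi(\phi(P))=\Ind{\phi=0}.
\end{equation}

\subsection{Absence of short relations}

\begin{proof}[Proof of Theorem~\ref{t:lb}(a)]
If $e_{x_0}\notin\spn\{e_x:x\in A\}$, then some $R\in\cP_r$ vanishes on $A$ and has $R(x_0)=1$. Adding a uniform multiple of $R$ preserves the law of $P$. So $P(x_0)$ is uniform and independent of the values on $A$.

It remains to bound the probability that some $A\subseteq S$ with $|A|\le D$ has $e_{x_0}$ in its span. Take a minimal such $A$. We claim that $A\cup\{x_0\}$ is connected. Suppose it splits into $W_1\ni x_0$ and $W_2$. Write $e_{x_0}=\phi_1+\phi_2$, where $\phi_i$ is a combination of the $e_x$ with $x\in A\cap W_i$. Then $\phi_2=e_{x_0}-\phi_1$ lies in both spans, so it is zero. Thus $A\cap W_1$ already has $e_{x_0}$ in its span, which contradicts minimality.

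By Corollary~\ref{c:count}(a), the probability in question is at most
\[
\sum_{w=1}^Dp^w(nq^w)^{(w-1)/r}\le p\sum_{w\ge1}2^{-(w-1)}=2p .\qedhere
\]
\end{proof}

\subsection{A dual certificate}
For small $\eps$, short relations may exist but be too noisy to use. We adapt the cumulant method of Schramm and Wein \cite{SchW}, in the dual form of \cite{SoW}.

Write $\chi=\psi(\theta\,\cdot)$ with $\theta\ne0$. Say that $\beta\le\alpha$ if $\beta$ is obtained from $\alpha$ by setting some entries to zero, and that $\beta<\alpha$ if also $\beta\ne\alpha$. Define real numbers $\kappa_\alpha$ by induction on $|\alpha|$ through
\begin{equation}\label{e:kappa}
\sum_{\beta\le\alpha}\kappa_\beta\,\Ind{\syn(\alpha-\beta)=0}=\Ind{\syn(\alpha)=\theta e_{x_0}} .
\end{equation}
In particular $\kappa_0=0$.

\begin{lem}\label{l:kappa}
For $\alpha\ne0$ we have $|\kappa_\alpha|\le|\alpha|^{|\alpha|}$. If $\kappa_\alpha\ne0$, then $\syn(\alpha)=\theta e_{x_0}$ and the set $\supp\alpha\cup\{x_0\}$ is connected.
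\end{lem}

\begin{proof}
All three claims are proved by induction on $w=|\alpha|$. For the first, \eqref{e:kappa} gives
\[
|\kappa_\alpha|\le1+\sum_{j=1}^{w-1}\binom wj j^j\le\sum_{j=0}^{w}\binom wj(w-1)^j=w^w .
\]

For the second, suppose $\syn(\alpha)\ne\theta e_{x_0}$. Every $\beta<\alpha$ with $\kappa_\beta\ne0$ has $\syn(\beta)=\theta e_{x_0}$, and hence $\syn(\alpha-\beta)\ne0$. So \eqref{e:kappa} reads $\kappa_\alpha=0$.

For the third, suppose that $\supp\alpha\cup\{x_0\}$ splits into $W_1\ni x_0$ and $W_2$. Write $\alpha=\alpha_1+\alpha_2$ accordingly, so that $\alpha_2\ne0$. If $\beta<\alpha$ and $\supp\beta$ meets $W_2$, then $\supp\beta\cup\{x_0\}$ also splits, and $\kappa_\beta=0$. The remaining $\beta<\alpha$ are exactly those with $\beta\le\alpha_1$. The two spans intersect trivially, so the indicators in \eqref{e:kappa} factor:
\[
\kappa_\alpha=\Ind{\syn(\alpha_2)=0}\Big(\Ind{\syn(\alpha_1)=\theta e_{x_0}}-\sum_{\beta\le\alpha_1}\kappa_\beta\,\Ind{\syn(\alpha_1-\beta)=0}\Big).
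\]
The term in parentheses vanishes by \eqref{e:kappa} applied to $\alpha_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lb}(b)]
We may assume $\E|f|^2<\infty$.

Suppose first that $\eps>1/2$. Then $p<4\lambda$, and the hypothesis of part (a) holds. For every $S$ with the property in (a), each term of \eqref{e:fourier} is uncorrelated with $\chi(P(x_0))$. The conditional mean squared error is then at least $1$. So the overall error is at least $1-2p\ge1-8\lambda$.

Now suppose that $\eps\le1/2$. Put $\rho=\eps/(1-\eps)\le2\eps$. Using the noise variables $Z_x$ of Assumption~\ref{a:model}, define
\[
g=\sum_{\supp\beta\subseteq S,\ |\beta|\le D}\kappa_\beta\,\rho^{|\beta|}\,\psi(\beta\cdot Z).
\]
Condition on $S$, and let $\alpha,\beta$ be supported in $S$. Average first over $Z$, then over $\omega$, and then over $P$ using \eqref{e:orth}. This gives
\begin{align*}
\E\big[\psi(\alpha\cdot Y)\,\overline{\psi(\beta\cdot Z)}\,\big|\,S\big]
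&=\Ind{\beta\le\alpha}\,(1-\eps)^{|\beta|}\eps^{|\alpha|-|\beta|}\,\Ind{\syn(\alpha-\beta)=0},\\
\E\big[\psi(\alpha\cdot Y)\,\overline{\chi(P(x_0))}\,\big|\,S\big]
&=\eps^{|\alpha|}\,\Ind{\syn(\alpha)=\theta e_{x_0}} .
\end{align*}
By \eqref{e:kappa} and \eqref{e:fourier}, every $f$ of degree at most $D$ therefore satisfies $\E[f\bar g]=\E[f\,\overline{\chi(P(x_0))}]$. It follows that
\[
\E\big|f-\chi(P(x_0))\big|^2=1+\E|f-g|^2-\E|g|^2\ge1-\E|g|^2 .
\]

The functions $\psi(\beta\cdot Z)$ are orthonormal, and $\supp\beta\subseteq S$ has probability $p^{|\beta|}$. At most $q^w$ vectors $\beta$ have a given support of size $w$. By Lemma~\ref{l:kappa} and Corollary~\ref{c:count}(a),
\begin{align*}
\E|g|^2
&\le\sum_{w=1}^Dw^{2w}(4q\lambda)^w(nq^w)^{(w-1)/r}\\
&=\sum_{w=1}^D4qw^2\lambda\,\Big(4qw^2\lambda\,(nq^w)^{1/r}\Big)^{w-1}
\le4q\lambda\sum_{w\ge1}\frac{w^2}{2^{w-1}}=48q\lambda .\qedhere
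\end{align*}
\end{proof}

\section{Detection}\label{x:det}

\begin{proof}[Proof of Theorem~\ref{t:det}(a)]
Under $\P_1$, condition on $P$ and write $\xi_s=\mu_s(1+\eta_s)$. The variables $\eta_s(z)$ are independent and centered, with variance at most $1/\lambda$. By \eqref{e:prod},
\[
T=d^2+\sum_{\emptyset\ne U\subseteq\{0,\dots,r+1\}}T_U,\qquad
T_U=\sum_{x,y\in G}\ \prod_{s\in U}\eta_s(z_s).
\]
The $T_U$ are mutually orthogonal. If $U=\{s\}$, then $T_U=d\sum_z\eta_s(z)$, so $\E|T_U|^2\le d^3/\lambda$. If $|U|\ge2$, then \eqref{e:bij} shows that the $d^2$ summands of $T_U$ are orthogonal, so $\E|T_U|^2\le d^2\lambda^{-(r+2)}$. Hence
\[
\frac{\E_1|T-d^2|^2}{d^4}\le\frac{r+2}{d\lambda}+\frac{2^{r+2}}{d^2\lambda^{r+2}} .
\]
Under $\P_0$ the $\xi_s(z)$ are themselves centered, and the same orthogonality gives $\E_0|T|^2/d^4=1/(d^2\lambda^{r+2})$. By hypothesis $d^2\lambda^{r+2}\to\infty$, and so $d\lambda\to\infty$ as well. Chebyshev's inequality completes the proof.
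\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:det}(b)]
Given $S$, the functions $\psi(\alpha\cdot Y)$ are orthonormal under $\P_0$. Under $\P_1$ they have mean $\eps^{|\alpha|}\Ind{\syn(\alpha)=0}$. Expand $f$ as in \eqref{e:fourier}, and note that $\E\sum_{\alpha\ne0}|\hat f_S(\alpha)|^2\le\Var_0(f)$. The Cauchy--Schwarz inequality then gives
\[
|\E_1f-\E_0f|^2\le\Var_0(f)\sum_{\substack{0<|\alpha|\le D\\ \syn(\alpha)=0}}\lambda^{|\alpha|}.
\]

If $\syn(\alpha)=0$ and $\supp\alpha$ splits, then both parts of $\alpha$ have zero syndrome. So every $\alpha$ in the sum is a sum of nonzero vectors with zero syndrome and disjoint connected supports. The sum is therefore at most $e^\Sigma-1$, where $\Sigma$ is the same sum restricted to connected supports. By Corollary~\ref{c:count}(b),
\[
\Sigma\le\sum_{w=r+2}^D(q\lambda)^w\,n^{1+(w-2)/r}\,q^{w(w-2)/r}.
\]
For $w\ge r+2$ we have $1+(w-2)/r\le2w/(r+2)$. Indeed, equality holds at $w=r+2$, and the slopes satisfy $1/r\le2/(r+2)$. Hence the $w$-th term is at most $\tau^w$, and $\Sigma\le2\tau^{r+2}\le1$. It follows that $e^\Sigma-1\le2\Sigma\le4\tau^{r+2}$.
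\end{proof}

\end{document}
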